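\documentclass{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,amscd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
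\newcommand{\mfQ}{\mathfrak{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\indi}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Plectic points and weight derivatives of $p$-adic $L$-functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Hern\'andez and Molina identifies the $r$-th derivative at weight $2$ of a Hida--Rankin $p$-adic L-function with the logarithm of the trace of a plectic point. Their proof begins by refining the coefficients of the Hida family, using its behaviour along partial weight spaces.

We prove the theorem without refining the family. Both sides of the formula are periods of cohomology classes. These classes visibly agree on a submodule of the coefficients, and the restriction to that submodule is injective because the elliptic curve is new at the primes involved.

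We also compute the Euler factor itself, rather than its square, from three identities between characteristic functions.
\end{abstract}

\section{Introduction}

Fix a totally real field $F$, a modular elliptic curve $E/F$ and a quadratic extension $K/F$. When $K$ is CM, the arithmetic of $E$ in analytic rank one is controlled by Heegner points and by the formula of Gross and Zagier. Darmon \cite{Da} found a $p$-adic substitute for these points when $F=\Q$ and $K$ is real, and his idea has since been carried over to every $K/F$ (see \cite{Gr} and \cite{GMM}).

Fornea and Gehrmann \cite{FG1} went beyond rank one. They start from an anticyclotomic character $\xi$ and a set $S$ of $r$ primes above $p$, inert in $K$ and of multiplicative reduction for $E$. From these data they produce a \emph{plectic point} $P_\xi^S$ in the tensor product of the completed groups $\hat E(K_\mfp)$, $\mfp\in S$, and they predict that in rank $r$ it is the determinant of $r$ global points. Primes that ramify in $K$ are allowed in \cite{HM1}.

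Plectic points occur as leading terms of $p$-adic L-functions in two ways. Derivatives in the anticyclotomic direction see the minus part of $P_\xi^S$ for the local Galois involutions (\cite{FG1}, \cite{HM1}). Derivatives in the weight direction see the plus part $\Tr(P^S_\xi)$. For $F=\Q$ the latter phenomenon was discovered by Bertolini and Darmon (\cite{BD07}, \cite{BD09}), who used it to prove the rationality of certain Darmon points. The general case is the main theorem of Hern\'andez and Molina \cite[Theorems 1.1 and 7.2]{HM2}, and its relevance to the algebraicity of plectic points is pointed out in \cite{FG2}. The purpose of this note is to give a simpler proof of that theorem.

Let $\Lambda=\Z_p[[(\mfo_F\otimes\Z_p)^\times]]$, and let $I$ be its augmentation ideal, which corresponds to parallel weight $2$. Let $\phi$ be a modular symbol attached to $E$ and let $\Phi$ be a Hida family through $\phi$. The Hida--Rankin $p$-adic L-function $L_p(\Phi,\xi)\in\Lambda\otimes\Qb$ is the $\xi$-twisted period of $\Phi$ along the torus $T=K^\times/F^\times$. The result reads as follows (see Theorem \ref{main}).

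\begin{theorem}[Hern\'andez--Molina]\label{intro}
Suppose that the reduction of $E$ at each prime above $p$ is good ordinary or multiplicative. Let $S$ be a set of $r\geq1$ multiplicative primes above $p$, none of them split in $K$, and let $\xi$ be a finite order character satisfying the local condition \eqref{xi} at $S$. Then $L_p(\Phi,\xi)$ lies in $I^r\otimes\Qb$, and
\[
L_p(\Phi,\xi)\equiv[\U_+^S:\U_+]^{-1}\cdot e^S(\xi)\cdot\ell_S\circ\Tr(P_\xi^S)\pmod{I^{r+1}\otimes\Qb}.
\]
\end{theorem}

Here $\U_+\subseteq\U_+^S$ are groups of relative units and $\ell_S$ is a product of $p$-adic logarithms. The number $e^S(\xi)$ is the product of the Euler factors \eqref{euler} at the remaining primes above $p$. It is an explicit choice of the square root $\epsilon^S(\pi,\xi)^{1/2}$ of \cite{HM2}; see Remark \ref{compare}, which also notes a small discrepancy in the closed formula printed there.

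The difficulty is the following. At each $\mfp\in S$, the function that one integrates to obtain $L_p(\Phi,\xi)$ is constant modulo $I$, and $\phi$ kills constants. So each prime of $S$ forces a zero, but it is not clear that these $r$ zeros add up. In \cite{HM2} this is settled at the level of measures. By \cite[Lemma 7.2]{BDJ}, the family stays Steinberg at $\mfp$ when the weights at $\mfp$ are frozen. After shrinking the weight space, this is used to lift $\Phi$ to a recursively defined module of measures, from which a second recursion extracts the leading term. The Euler factor is then obtained from local multiplicity one and from the toric integrals computed in \cite{HM1}.

Our argument needs none of these steps. If each of the $r$ functions were \emph{zero} modulo $I$, their product would take values in $I^r$, and the leading term of its integral would be computed by $\phi$ alone. Now the functions that are constant modulo $I$ differ from those that are zero modulo $I$ by a one-dimensional representation. Since $E$ is new at $\mfp$, such a representation contributes nothing to the $E$-part of the cohomology in the relevant degree. The easy case therefore determines the general one (Proposition \ref{rigid}), and this gives the order of vanishing and the leading term together. To keep all sequences exact, we take tensor products over $\Z_p$ and not over $\Lambda$.

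The ingredients have a history. The vanishing of cohomology with one-dimensional coefficients goes back to \cite{Gr} and \cite{Sp1}, and it underlies the uniqueness of the class that defines plectic points in \cite{FG1}. Our contribution is to apply it to the Hida family itself, to all orders at once. The appearance of Breuil's extensions \cite{Br} in first order deformations of principal series is taken from Gehrmann--Rosso \cite{GR} and \cite[\S6.3]{HM2}. The resolution in Lemma \ref{tree} is an integral case of those in \cite{SS} and \cite{KS}, and Lemma \ref{local} is a form of the $p$-stabilization computation of \cite{BD96}. For CM extensions, Fornea \cite{Fo} has recently used measure-valued forms to lift plectic points to partially global classes; we do not use his results.

\subsection{On the results that are quoted}

The objects in Theorem \ref{intro} are taken as given. Thus $L_p(\Phi,\xi)$ is attached to a family $\Phi$, whose construction is discussed in \cite[\S6.2]{HM2}, and $P_\xi^S$ is provided by the construction recalled in Theorem \ref{FG}. We claim no simplification of either construction. Beyond them, the only global input is the classical vanishing statement \eqref{classical}. No lemma of \cite{HM2} is assumed.

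The proof applies to every family through $\phi$. It uses only that $\Lambda$ is a complete noetherian adic $\Z_p$-algebra with a continuous augmentation to $\Z_p$. Hence it also covers families defined over a small neighbourhood of weight $2$, or along a single curve through it.

\section{Setup and notation}\label{setup}

The letter $\mfq$ denotes a prime of $F$ above $p$, with valuation $v_\mfq$ and uniformizer $\varpi_\mfq$. Subscripts and superscripts on adelic objects indicate the places that are kept and omitted, respectively. Tensor products and $\Hom$ are taken over $\Z_p$, and $A$ always stands for a finite free $\Z_p$-module with trivial group actions. We write $C_c^0$ for compactly supported locally constant functions.

Let $B/F$ be a quaternion algebra with an embedding $\iota:K\hookrightarrow B$. We require that $B$ split above $p$, and that $B$ and $K$ split at the same infinite places, say $u$ of them. Let $T\subset G$ be the algebraic groups given by $K^\times/F^\times\subset B^\times/F^\times$. A subscript $+$ denotes the elements that lie in the identity component at infinity. We fix Haar measures on the groups $T(F_v)$, $v\nmid\infty$, for which compact open sets have algebraic volume, and we view these volumes in $\Qb$.

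For each $\mfq$ we fix $B_\mfq\simeq\mathrm M_2(F_\mfq)$ so that $\iota(K_\mfq)$ is not upper triangular. Then $x\mapsto(0,1)\iota(x)$ identifies
\begin{equation}\label{ident}
K_\mfq=F_\mfq^2.
\end{equation}
Under \eqref{ident}, the torus acts by multiplication and the determinant restricts to the norm $\Nm$.

For a topological ring $R$ and a continuous character $\chi:F_\mfq^\times\to R^\times$, we use the following model of the continuous principal series of $G(F_\mfq)$:
\[
\Ind(\chi)=\{f:F_\mfq^2\setminus0\to R\text{ continuous};\ f(ax)=\chi(a)^{-2}f(x),\ a\in F_\mfq^\times\},\qquad(gf)(x)=\chi(\det g)f(xg).
\]
A continuous section of $F_\mfq^2\setminus0\to\PP^1(F_\mfq)$ identifies it, as an $R$-module, with $C(\PP^1(F_\mfq),R)$.

We assume that $E$ corresponds to an automorphic representation $\pi$ of $G$, and that its reduction at each $\mfq$ is good ordinary or multiplicative. Let $\alpha_\mfq\in\Z_p^\times$ be the unit root of Frobenius in the first case, and $a_\mfq(E)=\pm1$ in the second. Put $\chi_\mfq=\alpha_\mfq^{-v_\mfq}$ and $V_\mfq=\Ind(\chi_\mfq)$, with $R=\Z_p$. The locally constant vectors $V_\mfq^{\rm sm}\subset V_\mfq$ map onto an integral model of $\pi_\mfq$.

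Let $S$ be as in Theorem \ref{intro}; the letter $\mfp$ is reserved for its elements. The constant functions in $V_\mfp$ form the module $\Z_p(\varepsilon_\mfp)$, where $\varepsilon_\mfp=\chi_\mfp\circ\det$. We set
\[
\St_\mfp=V_\mfp/\Z_p(\varepsilon_\mfp),\qquad\St_S=\bigotimes_{\mfp\in S}\St_\mfp,\qquad V^S=\bigotimes_{\mfq\notin S}V_\mfq,\qquad\varepsilon_S=\prod_{\mfp\in S}\varepsilon_\mfp.
\]
Finally, $\xi:T(\A_F)/T(F)\to\Qb^\times$ is a character of finite order such that
\begin{equation}\label{xi}
\xi|_{T(F_S)}=\varepsilon_S|_{T(F_S)}.
\end{equation}
At an inert prime this just says that $\xi$ is unramified.

\section{Fundamental classes of tori}\label{fund}

Let $\mcU=\prod_v\mcU_v\subset T(\A_F^\infty)$ be the compact open subgroup cut out by a fixed maximal order of $B$, and put
\[
\U_+=T(F)_+\cap\mcU,\qquad\U_+^S=T(F)_+\cap\mcU^ST(F_S).
\]
The index $[\U_+^S:\U_+]$ is finite because $T(F_S)$ is compact. By Dirichlet's theorem $\U_+$ is the product of a finite group and $\Z^u$. Let $\vartheta\in H_u(\U_+,\Z)$ be the image of a generator of $H_u(\Z^u,\Z)$.

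For a finite union $X$ of cosets of $\mcU$, let $[X]\in H_u(T(F)_+,C_c^0(T(\A_F^\infty),\Z))$ be the corestriction of $\indi_X\cap\vartheta$. It is additive in $X$. Moreover $[\gamma X]=[X]$ for $\gamma\in T(F)_+$, since a group acts trivially on its own homology. The same definition applies to unions of cosets of $\mcU^S$ in $T(\A_F^{S\cup\infty})$. The fundamental classes are
\[
\eta=[\mcF],\qquad\eta^S=[\mcF^S],
\]
where $\mcF$ (resp.\ $\mcF^S$) consists of one coset of $\mcU$ (resp.\ $\mcU^S$) from each $T(F)_+$-orbit. They do not depend on the cosets chosen, and so they are invariant under adelic translations. The next relation is a case of \cite[Lemma 3.4]{HM1}.

\begin{lemma}\label{index}
We have $[\mcF^S\times T(F_S)]=[\U_+^S:\U_+]\cdot\eta$.
\end{lemma}
\begin{proof}
Every $T(F)_+$-orbit of cosets of $\mcU$ meets $\mcF^S\times T(F_S)$, and $\U_+^S/\U_+$ acts simply transitively on the cosets in the intersection.
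\end{proof}

\section{Cohomology classes attached to the elliptic curve}

In this section we prove the rigidity statement on which the note rests, and we define toric periods.

\subsection{Modular symbols}

Fix a compact open subgroup $C^p\subset G(\A_F^{p\cup\infty})$. For a $\Z_p[G(F_p)]$-module $M$, put
\[
\mcA(M,A)=\{\varphi:G(\A_F^{p\cup\infty})/C^p\to\Hom(M,A)\},\qquad H^i(M,A)=H^i(G(F)_+,\mcA(M,A))\otimes\Q_p,
\]
where $(\gamma\varphi)(g)(m)=\varphi(\gamma^{-1}g)(\gamma^{-1}m)$. These spaces are contravariant in $M$. We speak of \emph{restriction} to a submodule and of \emph{inflation} from a quotient, and we often omit $A$. The Hecke operators $T_v$, for $v$ outside a fixed finite set, act on $H^i(M)$. We write $H_E^i(M)$ for the generalized eigenspace with eigenvalues $a_v(E)$.

If $C\subset G(F_p)$ is a compact open subgroup, then $H^i(\Z_p[G(F_p)/C])$ is the Betti cohomology of the Shimura variety of level $CC^p$, and so it is finite dimensional. By \cite{MS}, \cite{Ha} and strong multiplicity one, only $\pi$ contributes to its $E$-part, and it does so in the middle degree. Hence
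\begin{equation}\label{classical}
H_E^i(\Z_p[G(F_p)/C])=0\quad\text{if $i\neq u$, or if $C\supseteq\PGL_2(\mfo_{F_\mfp})$ for some $\mfp\in S$}.
\end{equation}

We will repeatedly use the identity
\begin{equation}\label{dual}
\Hom(M,A)=\Hom(M\otimes\Q_p/\Z_p,\,A\otimes\Q_p/\Z_p).
\end{equation}
It shows that $\Hom(-,A)$ preserves short exact sequences of torsion-free modules. It also shows that $\Hom(\bigotimes_\mfq M_\mfq,A)$ does not change when a factor is replaced by its $p$-adic completion.

The modular symbol of $E$ is a class with coefficients in the dual of the integral model of $\pi_p$. Since $V_\mfq$ is the completion of $V_\mfq^{\rm sm}$, we may regard it as a non-zero element
\[
\phi\in H_E^u(\St_S\otimes V^S,\Z_p).
\]
One takes $\phi$ in the $\xi_\infty$-eigenspace for $G(F)/G(F)_+$, but this will play no role in the proof.

\subsection{A vanishing lemma}

\begin{definition}\label{constr}
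The \emph{constructible} modules are the smallest class of $\Z_p$-torsion-free $\Z_p[G(F_\mfq)]$-modules with the following properties.
\begin{enumerate}
\item It contains the compact induction $\ind_C^{G(F_\mfq)}\sigma$ of every continuous character $\sigma:C\to\{\pm1\}$ of a compact open subgroup.
\item If $0\to M'\to M\to M''\to0$ is an exact sequence of torsion-free modules, and the class contains $M'$ and one of $M$, $M''$, then it contains the other.
\item It is closed under $p$-adic completion.
\end{enumerate}
\end{definition}

\begin{lemma}\label{tree}
The modules $\Z_p(\varepsilon_\mfp)$, $V_\mfq$ and $\St_\mfp$ are constructible.
\end{lemma}
\begin{proof}
Twisting the chain complex of the Bruhat--Tits tree by $\varepsilon_\mfp$ gives an exact sequence
\begin{equation}\label{chain}
0\longrightarrow\ind_C^{G(F_\mfp)}\sigma\longrightarrow\Z_p[G(F_\mfp)/\PGL_2(\mfo_{F_\mfp})]\longrightarrow\Z_p(\varepsilon_\mfp)\longrightarrow0,
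\end{equation}
where $C$ is the stabilizer of an unoriented edge. This settles $\Z_p(\varepsilon_\mfp)$, and it only remains to treat $V_\mfq^{\rm sm}$.

Let $\Omega=\mfo_{F_\mfq}^\times\times\mfo_{F_\mfq}$. The element of $V_\mfq$ that equals $1$ on $\Omega$ and vanishes outside $F_\mfq^\times\Omega$ is fixed by the Iwahori subgroup $\mathcal I$. So its translates $f_e$ are indexed by the oriented edges $e\in G(F_\mfq)/\mathcal I$. The function $f_e$ takes unit values above the ball $B_e\subset\PP^1(F_\mfq)$ of ends through $e$, and it vanishes elsewhere. From $\Omega=\bigsqcup_{a\bmod\mfq}\Omega\left(\begin{smallmatrix}1&a\\0&\varpi_\mfq\end{smallmatrix}\right)$ we get $\alpha_\mfq f_e=\sum f_{e'}$, where $e'$ runs over the edges that continue $e$ without backtracking. Put $\partial e=\alpha_\mfq e-\sum e'$. It suffices to check the exactness of
\[
0\longrightarrow\Z_p[G(F_\mfq)/\mathcal I]\stackrel{\partial}{\longrightarrow}\Z_p[G(F_\mfq)/\mathcal I]\xrightarrow{\,e\mapsto f_e\,}V_\mfq^{\rm sm}\longrightarrow0.
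\]
Consider the oriented edges within distance $n$ of a fixed vertex, and call \emph{terminal} those that end at distance $n$. Their span has a basis made of the terminal edges and of the $\partial e$ with $e$ non-terminal. Indeed, the transition matrix is triangular for the inclusion of balls, with units on the diagonal. The balls of the terminal edges partition $\PP^1(F_\mfq)$. Hence the corresponding $f_e$ are linearly independent, and any given element of $V_\mfq^{\rm sm}$ lies in their span for large $n$. Exactness follows on letting $n\to\infty$.
\end{proof}

\begin{lemma}\label{vanish}
Let $M=\bigotimes_\mfq M_\mfq$ with every $M_\mfq$ constructible. Then the spaces $H^i(M)$ are finite dimensional, and $H_E^i(M)=0$ for $i<u$. If $M_\mfp=\Z_p(\varepsilon_\mfp)$ for some $\mfp\in S$, then also $H_E^u(M)=0$.
\end{lemma}
\begin{proof}
By \eqref{dual}, completing a factor has no effect, and a sequence as in Definition \ref{constr}(2) in one factor gives a long exact sequence
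\begin{equation}\label{les}
H^{i-1}(M')\longrightarrow H^i(M'')\longrightarrow H^i(M)\longrightarrow H^i(M').
\end{equation}
So both operations preserve finite dimensionality. For finite dimensional spaces \eqref{les} stays exact on $E$-parts. Hence they also preserve, for any given $n$, the property that $H_E^i=0$ for all $i<n$. Treating one factor at a time, we reduce the first two claims to $M=\ind_C^{G(F_p)}\sigma$. In this case $H^i(M)$ is a direct summand of $H^i(\Z_p[G(F_p)/\ker\sigma])$, and \eqref{classical} applies.

The same reduction, applied to the factors away from $\mfp$, shows that $H_E^i(M)=0$ for all $i$ when $M_\mfp$ is the middle term of \eqref{chain}. The last claim now follows from \eqref{chain} and \eqref{les} with $i=u$.
\end{proof}

\subsection{Rigidity}

Suppose that for each $\mfq$ we have $G(F_\mfq)$-modules $Z_\mfq\subseteq M_\mfq^\circ\subseteq M_\mfq$ such that
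\begin{equation}\label{triple}
\text{$Z_\mfq$ and $M_\mfq^\circ/Z_\mfq$ are constructible, and either $M_\mfq=M_\mfq^\circ$, or $\mfq\in S$ and $M_\mfq/M_\mfq^\circ\simeq\Z_p(\varepsilon_\mfq)$.}
\end{equation}
Write $M$, $M^\circ$, $\bar M$ and $\bar M^\circ$ for the tensor products of the $M_\mfq$, $M_\mfq^\circ$, $M_\mfq/Z_\mfq$ and $M_\mfq^\circ/Z_\mfq$, respectively.

\begin{proposition}\label{rigid}
{\rm(a)} The restriction $H_E^u(M)\to H_E^u(M^\circ)$ is injective.

{\rm(b)} Suppose that the restriction of $c\in H_E^u(M)$ to $M^\circ$ is the inflation of $c^\circ\in H_E^u(\bar M^\circ)$. Then $c$ is the inflation of a class $\bar c\in H_E^u(\bar M)$ whose restriction to $\bar M^\circ$ is $c^\circ$.
\end{proposition}
\begin{proof}
(a) Restrict one factor at a time. At each step the kernel comes from $H_E^u$ of a module with a factor $\Z_p(\varepsilon_\mfp)$, which is zero by Lemma \ref{vanish}.

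(b) Dividing by one $Z_\mfq$ at a time, we may assume that the others are zero. Let $Z$ and $Z^\circ$ be obtained from $M$ and $M^\circ$ by replacing the factor at $\mfq$ with $Z_\mfq$. In the diagram
\[
\begin{CD}
0@>>>H_E^u(\bar M)@>>>H_E^u(M)@>>>H_E^u(Z)\\
@.@VVV@VVV@VVV\\
0@>>>H_E^u(\bar M^\circ)@>>>H_E^u(M^\circ)@>>>H_E^u(Z^\circ)
\end{CD}
\]
the rows are exact by Lemma \ref{vanish}, and the right vertical arrow is injective by (a). The class $c$ vanishes on $Z^\circ$, hence on $Z$, so it is the inflation of some $\bar c$. The classes $\bar c|_{\bar M^\circ}$ and $c^\circ$ have the same inflation, so they are equal.
\end{proof}

\subsection{Periods}

Let $M$ be any $\Z_p[G(F_p)]$-module. Let $m\in M$ be a vector on which $T(F_S)$ acts through $\varepsilon_S$, and which is fixed by an open subgroup of $T(F_{p\setminus S})$. For $f\in C_c^0(T(\A_F^{S\cup\infty}),\Z)$ and $\varphi\in\mcA(M,A)$, put
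\[
\langle f,\varphi\rangle_m=\int_{T(\A_F^{S\cup\infty})}f(t)\,\xi(t)\,\varphi(t^p)(t_{p\setminus S}\,m)\,d^\times t\ \in A\otimes\Qb.
\]
The integral is a finite sum, and the pairing is $T(F)_+$-invariant by \eqref{xi}. The resulting cap product defines
\[
\Per(c,m)=\eta^S\cap c\ \in A\otimes\Qb,\qquad c\in H^u(M,A).
\]
This period is bilinear and commutes with linear maps $A\to A'$. For a $G(F_p)$-morphism $j:M\to M'$, a class $c'\in H^u(M',A)$ and $t\in T(F_{p\setminus S})$, we have
\begin{equation}\label{per}
\Per(j^*c',m)=\Per(c',jm),\qquad\Per(c,tm)=\xi(t)^{-1}\Per(c,m).
\end{equation}
The first identity is clear, and the second holds because $\eta^S$ is translation invariant.

\section{Local Euler factors}\label{factors}

For any $\chi$, the identification \eqref{ident} gives a $T(F_\mfq)$-equivariant map
\begin{equation}\label{delta}
\delta_\mfq:C_c^0(T(F_\mfq),R)\longrightarrow\Ind(\chi),\qquad\delta_\mfq(f)(x)=\begin{cases}\chi(\Nm x)^{-1}f(x^{-1}),&x\in K_\mfq^\times,\\0,&\text{otherwise.}\end{cases}
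\end{equation}
At a prime $\mfq\notin S$, the $p$-adic L-function is defined by means of $\delta_\mfq$, whereas the plectic point is defined by means of a new vector. In this section we compare the two.

Fix $\mfq\notin S$ and abbreviate $\varpi=\varpi_\mfq$, $\alpha=\alpha_\mfq$ and $\mfo_k=\mfo_{F_\mfq}+\varpi^k\mfo_{K_\mfq}$. Let $n\geq0$ be minimal such that $\xi$ is trivial on $\mfo_n^\times$, and let $H_\mfq$ be the image of $\mfo_n^\times$ in $T(F_\mfq)$. Put $\mfb=\varpi\mfo_n$ if the reduction is good, and let $\mfb$ be a maximal ideal of $\mfo_n$ if it is multiplicative. Define $v_{0,\mfq}\in V_\mfq^{\rm sm}$ to be $1$ on $\mfo_n\setminus\mfb$ and $0$ outside $F_\mfq^\times(\mfo_n\setminus\mfb)$. It is fixed by the units of the Eichler order of $B_\mfq$ that preserves the lattices $\mfo_n$ and $\mfb$.

Let $\omega=\xi\cdot(\chi_\mfq\circ\Nm)$, a character of $K_\mfq^\times$, and let $\varpi_\mfQ$ denote a generator of a maximal ideal $\mfQ\subset\mfo_0$. We define
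\begin{equation}\label{euler}
e_\mfq(\xi)=\frac1{\vol(H_\mfq)}\cdot\begin{cases}
(1-\alpha^{-2})^{-1}\prod_\mfQ(1-\omega(\varpi_\mfQ)),&\text{good reduction, }n=0,\\
(1-\alpha^{-2})^{-1},&\text{good reduction, }n>0,\\
1-\omega(\varpi_{\bar\mfb}),&\text{multiplicative reduction, $n=0$, $\mfq$ split in $K$},\\
1,&\text{otherwise.}
\end{cases}
\end{equation}
Here $\bar\mfb$ is the conjugate of $\mfb$, and $\alpha^2\neq1$ in the first two cases by the Hasse bound. We write $e^S(\xi)$, $H$ and $v_0$ for the products of the $e_\mfq(\xi)$, $H_\mfq$ and $v_{0,\mfq}$ over $\mfq\notin S$.

\begin{lemma}\label{local}
Let $\mcP$ be a linear map from $V_\mfq^{\rm sm}$ to a $\Qb$-vector space such that $\mcP(tv)=\xi(t)^{-1}\mcP(v)$ for all $t\in T(F_\mfq)$. Then $\mcP(\delta_\mfq(\indi_{H_\mfq}))=\vol(H_\mfq)\,e_\mfq(\xi)\,\mcP(v_{0,\mfq})$.
\end{lemma}
\begin{proof}
For an $\mfo_{F_\mfq}^\times$-invariant function $f\in C_c^0(K_\mfq\setminus0,\Z)$, put
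\[
\nu(f)=\mcP\Big(x\mapsto\sum_{k\in\Z}\alpha^{-2k}f(\varpi^kx)\Big).
\]
Then $\nu(\indi_{\mfo_n^\times})=\mcP(\delta_\mfq(\indi_{H_\mfq}))$ and $\nu(\indi_{\mfo_n\setminus\mfb})=\mcP(v_{0,\mfq})$. The dilation $(D_tf)(x)=f(xt^{-1})$ satisfies $\nu(D_tf)=\omega(t)\nu(f)$, and $\omega(\varpi)=\alpha^{-2}$. In the last case of \eqref{euler} the ring $\mfo_n$ is local, so $\mfo_n^\times=\mfo_n\setminus\mfb$ and there is nothing to prove. In the other three cases we apply $\nu$ to the respective identities
\begin{align*}
(1-D_\varpi)\indi_{\mfo_0^\times}&=\textstyle\prod_\mfQ(1-D_{\varpi_\mfQ})\,\indi_{\mfo_0\setminus\mfb},\\
(1-D_\varpi)\indi_{\mfo_n^\times}&=\indi_{\mfo_n\setminus\mfb}-D_\varpi\indi_{\mfo_{n-1}\setminus\varpi\mfo_{n-1}},\\
\indi_{\mfo_0^\times}&=(1-D_{\varpi_{\bar\mfb}})\,\indi_{\mfo_0\setminus\mfb}.
\end{align*}
These follow from $\indi_{\mfo_0^\times}=\prod_\mfQ(1-D_{\varpi_\mfQ})\indi_{\mfo_0}$ and, for $n>0$, from $\mfo_n^\times=\mfo_n\setminus\varpi\mfo_{n-1}$. The last term of the second identity is killed by $\nu$, because it is invariant under $\mfo_{n-1}^\times$ and $\omega$ is non-trivial on that group.
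\end{proof}

\begin{remark}\label{compare}
The test vector of \cite{HM2} is the image of $v_0$, up to a scalar and a translation by $T(F_{p\setminus S})$. Such a change multiplies the plectic point and the Euler factor by inverse amounts. At the end of the proof of \cite[Theorem 7.2]{HM2}, the factor $\epsilon^S(\pi,\xi)$ arises as
\[
\prod_{\mfq\notin S}\frac{\lambda_\mfq(\delta_\mfq(\indi_{H_\mfq}),\delta_\mfq(\indi_{H_\mfq}))}{\vol(H_\mfq)^2\,\lambda_\mfq(v_{0,\mfq},v_{0,\mfq})},
\]
where the toric integral $\lambda_\mfq$ is bilinear and transforms by $\xi^{-1}$ in each variable. By Lemma \ref{local}, applied in both variables, this product is $e^S(\xi)^2$.

The closed expression for it printed in \cite[\S7.3]{HM2} needs some care at multiplicative primes outside $S$. For instance, if $n>0$ then $v_{0,\mfq}=\delta_\mfq(\indi_{H_\mfq})$ and the local quotient is $\vol(H_\mfq)^{-2}$, while the printed expression has an extra factor $\zeta_\mfq(1)/\zeta_\mfq(2)$. Note also that the third case of \eqref{euler} can vanish; this is the usual exceptional zero.
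\end{remark}

\section{Hida families}\label{families}

Let $\mathbf a_\mfq\in\Lambda^\times$ be congruent to $\alpha_\mfq$ modulo $I$. Let $\bk_\mfq:F_\mfq^\times\to\Lambda^\times$ be the character that is tautological on units and sends $\varpi_\mfq$ to $\mathbf a_\mfq^{-1}$, so that $\bk_\mfq\equiv\chi_\mfq$ modulo $I$. Let $\D$ be the continuous $\Lambda$-dual of the principal series of $G(F_p)$ attached to $\prod_\mfq\bk_\mfq$. As a module, it is the space of $\Lambda$-valued measures on $\prod_\mfq\PP^1(F_\mfq)$.

\begin{definition}
A \emph{Hida family through $\phi$} is a class
\[
\Phi\in H^u\big(G(F)_+,\{\varphi:G(\A_F^{p\cup\infty})/C^p\to\D\}\big)\otimes\Q_p
\]
whose reduction modulo $I$ is the inflation of $\phi$ to $\bigotimes_\mfq V_\mfq$, and which is an eigenvector of the $T_v$ with eigenvalues in $a_v(E)+I$.
\end{definition}

\subsection{Truncation}

Let $R$ be the quotient of $\Lambda/I^{r+1}$ by its $\Z_p$-torsion, and put $R_j=R\cap I^jR[1/p]$. The quotients $R_j/R_{j+1}$ are finite free over $\Z_p$, and
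\[
R/R_1=\Z_p,\qquad R_iR_j\subseteq R_{i+j},\qquad R_{r+1}=0,\qquad R_r\otimes\Q_p=I^r/I^{r+1}\otimes\Q_p.
\]
Let $W_\mfq$ be the principal series $\Ind(\bk_\mfq)$ with coefficients in $R$, and let $W_\mfq^j$ be the submodule of $R_j$-valued functions. Since $W_\mfq^j/W_\mfq^{j+1}=V_\mfq\otimes R_j/R_{j+1}$, every $W_\mfq^j$ is constructible.

Integration of products of functions gives an equivariant map $\D\to\Hom(\bigotimes_\mfq W_\mfq,R)$. We keep the name $\Phi$ for the image of the family. It lies in $H_E^u(\bigotimes_\mfq W_\mfq,R)$, because $IR$ is nilpotent.

For $\mfp\in S$ we set
\[
M_\mfp=\{f\in W_\mfp\text{ constant modulo }R_1\},\qquad M_\mfp^\circ=W_\mfp^1,\qquad Z_\mfp=\{f\in W_\mfp^1\text{ constant modulo }R_2\}.
\]
Then $M_\mfp/M_\mfp^\circ=\Z_p(\varepsilon_\mfp)$, $M_\mfp^\circ/Z_\mfp=\St_\mfp\otimes R_1/R_2$ and $Z_\mfp/W_\mfp^2=\Z_p(\varepsilon_\mfp)\otimes R_1/R_2$. For $\mfq\notin S$ we set $M_\mfq=M_\mfq^\circ=W_\mfq$ and $Z_\mfq=W_\mfq^1$, so that $M_\mfq/Z_\mfq=V_\mfq$. By Lemma \ref{tree} these modules satisfy \eqref{triple}, and
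\[
\bar M^\circ=\St_S\otimes V^S\otimes(R_1/R_2)^{\otimes r}.
\]

\subsection{Extensions of the Steinberg representation}

Let $\hat K_\mfp^\times$ be the $p$-adic completion of $K_\mfp^\times$ modulo torsion. Breuil's extension is
\[
\mcE_\mfp=\big\{(h,y)\in C(F_\mfp^2\setminus0,\hat K_\mfp^\times)\times\Z_p;\ h(ax)=a^yh(x),\ a\in F_\mfp^\times\big\}\big/\{(\text{constant},0)\},
\]
with the action $g(h,y)=\varepsilon_\mfp(g)\cdot(h(\,\cdot\,g),y)$. The map $(h,y)\mapsto y$ has image $\Z_p(\varepsilon_\mfp)$ and kernel $\mcE_\mfp^\circ=\St_\mfp\otimes\hat K_\mfp^\times$. Since $\mfp$ does not split, $F_\mfp^2\setminus0=K_\mfp^\times$. This gives a distinguished vector
\[
\tau_\mfp=(x\mapsto x,\,1)\in\mcE_\mfp,
\]
on which $T(F_\mfp)$ acts through $\varepsilon_\mfp$. We write $\hat K_S^\times$, $\mcE_S$, $\mcE_S^\circ$ and $\tau_S$ for the tensor products over $\mfp\in S$. Any linear map $l:\hat K_S^\times\to A$ gives a class
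\[
\phi\otimes l\in H_E^u(\mcE_S^\circ\otimes V^S,A),
\]
which is the multiplicative integral against $\phi$ followed by $l$.

The character $\bk_\mfp\chi_\mfp$ is trivial modulo $I$, so it defines a logarithm
\[
\ell_\mfp:F_\mfp^\times\longrightarrow R_1/R_2\subset I/I^2\otimes\Q_p,\qquad\ell_\mfp(a)=(\bk_\mfp\chi_\mfp)(a)^{-1}-1.
\]
Let $\mathrm{mult}:(R_1/R_2)^{\otimes r}\to R_r$ be multiplication, and put $\ell_S\circ\Nm=\mathrm{mult}\circ\bigotimes_\mfp(\ell_\mfp\circ\Nm):\hat K_S^\times\to R_r$.

For $(h,y)$ as above, the function $y+\ell_\mfp(\Nm h)$ takes values in $R/R_2$. Replacing $x$ by $ax$ multiplies it by $1+2\ell_\mfp(a)=\bk_\mfp(a)^{-2}$, so it lies in $M_\mfp/W_\mfp^2$. Its translate by $g$ is
\[
\varepsilon_\mfp(g)\big(y+\ell_\mfp(\Nm h(\,\cdot\,g))-y\,\ell_\mfp(\det g)\big).
\]
Constants in $R_1/R_2$ vanish modulo $Z_\mfp$. We therefore obtain a $G(F_\mfp)$-morphism
\[
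\kappa_\mfp:\mcE_\mfp\longrightarrow M_\mfp/Z_\mfp,\qquad\kappa_\mfp(h,y)=y+\ell_\mfp(\Nm h).
\]
Together with the identity of $V^S$, these maps give $\kappa:\mcE_S\otimes V^S\to\bar M$.

\begin{proposition}\label{key}
The restriction of $\Phi$ to $M$ is the inflation of a class $\bar\Phi\in H_E^u(\bar M,R)$. The class $\Psi=\kappa^*\bar\Phi\in H_E^u(\mcE_S\otimes V^S,R)$ extends $\phi\otimes(\ell_S\circ\Nm)$.
\end{proposition}
\begin{proof}
A pure tensor in $M^\circ$ has $r$ factors with values in $R_1$, and $R_{r+1}=0$. So its integral against $\mu\in\D$ depends only on $\mu$ modulo $I$ and on its image in $\bigotimes_\mfq V_\mfq\otimes(R_1/R_2)^{\otimes r}$. On that module the integral is $(\mu\bmod I)\otimes\mathrm{mult}$. Since $\Phi$ reduces to $\phi$, it follows that $\Phi|_{M^\circ}$ is the inflation of $\phi\otimes\mathrm{mult}\in H_E^u(\bar M^\circ,R)$.

Proposition \ref{rigid}(b) now provides $\bar\Phi$, with $\bar\Phi|_{\bar M^\circ}=\phi\otimes\mathrm{mult}$. The second claim holds because $\kappa_\mfp$ restricts to $\mathrm{id}\otimes(\ell_\mfp\circ\Nm)$ on $\mcE_\mfp^\circ$.
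\end{proof}

\section{Plectic points and the $p$-adic Gross--Zagier formula}

\subsection{Plectic points}

Let $q_{E,\mfp}\in F_\mfp^\times$ be the Tate period of $E$ at $\mfp$. The group $K_\mfp^\times/q_{E,\mfp}^\Z$ is $E(K_\mfp)$ if $\varepsilon_\mfp$ is trivial on $T(F_\mfp)$. Otherwise it is the group of points of the unramified quadratic twist of $E/K_\mfp$. Let $\hat E(K_S)$ be the tensor product of the $p$-adic completions of these groups modulo torsion, and let $\mathrm{Tate}:\hat K_S^\times\to\hat E(K_S)$ be the projection. The (twisted) trace $\Tr$ is the map induced on $\hat E(K_S)$ by the local norms.

Let $v\in\bigotimes_{\mfq\notin S}V_\mfq^{\rm sm}$ be fixed by a compact open subgroup $C=\prod_{\mfq\notin S}C_\mfq$, and put $Y=\Z_p[G(F_{p\setminus S})/C]$. We write $c\mapsto c(v)$ for the pull-back along the morphism $Y\to V^S$ that sends $\indi_C$ to $v$. Thus $\phi(v)$ is an $S$-arithmetic modular symbol of level $CC^p$. The construction of plectic points consists of the following two statements.

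\begin{theorem}\label{FG}
{\rm(i)} {\rm(\cite{GR}, \cite{Sp2})} Let $S=\{\mfp\}$ and let $l:\hat K_\mfp^\times\to A$ be linear. The classes $\phi(v)\otimes l$ extend from $\mcE_\mfp^\circ\otimes Y$ to $\mcE_\mfp\otimes Y$ for all $v$ if and only if $l(q_{E,\mfp})=0$.

{\rm(ii)} {\rm(\cite[\S1.3]{FG1}; \cite{HM1} for ramified primes)} The class $\phi(v)\otimes\mathrm{Tate}$ extends to a class $\psi_v\in H_E^u(\mcE_S\otimes Y,\hat E(K_S))$.
\end{theorem}

Part (i) is the equality of the automorphic and arithmetic $\mathcal L$-invariants. The class $\psi_v$ is unique by Proposition \ref{rigid}(a), and the plectic point is defined as
\[
P_\xi^S(v)=\Per(\psi_v,\tau_S\otimes\indi_C)\in\hat E(K_S)\otimes\Qb,\qquad P_\xi^S=P_\xi^S(v_0).
\]
To recover the description by divisors used in \cite{HM2}, send a point $z\in K_\mfp\setminus F_\mfp$ to $((c,d)\mapsto cz+d,\,1)\in\mcE_\mfp$. Then $\tau_\mfp$ is the image of a fixed point of the torus.

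\begin{lemma}\label{log}
We have $\ell_\mfp(q_{E,\mfp})=0$, so that $\ell_S\circ\Nm$ descends to a map $\ell_S\circ\Tr:\hat E(K_S)\to R_r$. Moreover,
\[
\ell_S\circ\Tr(P_\xi^S(v))=\Per(\Psi,\tau_S\otimes v).
\]
\end{lemma}
\begin{proof}
By Proposition \ref{key} for the set $\{\mfp\}$, the class $\phi\otimes(\ell_\mfp\circ\Nm)$ extends to $\mcE_\mfp$. So $2\ell_\mfp(q_{E,\mfp})=\ell_\mfp(\Nm q_{E,\mfp})=0$ by Theorem \ref{FG}(i). Next, both $(\ell_S\circ\Tr)_*\psi_v$ and $\Psi(v)$ extend $\phi(v)\otimes(\ell_S\circ\Nm)$. They are therefore equal in $H_E^u(\mcE_S\otimes Y,R)$ by Proposition \ref{rigid}(a). Now take their periods at $\tau_S\otimes\indi_C$.
\end{proof}

\subsection{The Hida--Rankin $p$-adic L-function}

Let $\delta_p$ be the product of the maps \eqref{delta} for the characters $\bk_\mfq$, extended $\Qb$-linearly. A function $f\in C_c^0(T(\A_F^\infty),\Z)$ and a $\D$-valued function $\varphi$ on $G(\A_F^{p\cup\infty})/C^p$ have the $T(F)_+$-invariant pairing
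\[
\langle f,\varphi\rangle=\int_{T(\A_F^{p\cup\infty})}\varphi(t)\big(\delta_p((f\xi)(\,\cdot\,,t))\big)\,d^\times t.
\]
The Hida--Rankin $p$-adic L-function is the corresponding cap product
\[
L_p(\Phi,\xi)=\eta\cap\Phi\ \in\Lambda\otimes\Qb.
\]
It is denoted $L_p(\phi_\lambda^p,\xi,\bk_p)$ in \cite{HM2}.

\begin{theorem}\label{main}
The element $L_p(\Phi,\xi)$ lies in $I^r\otimes\Qb$, and
\[
L_p(\Phi,\xi)\equiv[\U_+^S:\U_+]^{-1}\cdot e^S(\xi)\cdot\ell_S\circ\Tr(P_\xi^S(v_0))\pmod{I^{r+1}\otimes\Qb}.
\]
\end{theorem}
\begin{proof}
We compute in $R\otimes\Qb=\Lambda/I^{r+1}\otimes\Qb$. For an open subgroup $H'\subseteq H$, put $m_{H'}=\delta_p(\varepsilon_S\otimes\indi_{H'})\in\bigotimes_\mfq W_\mfq$. If $f\in C_c^0(T(\A_F^{S\cup\infty}),\Z)$ is $H'$-invariant, the equivariance of $\delta_p$ and \eqref{xi} give
\[
\langle f,\varphi\rangle_{m_{H'}}=\vol(H')\,\langle f\otimes\indi_{T(F_S)},\varphi\rangle.
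\]
For $H'\subseteq H\cap\mcU$ this applies to $f=\indi_{\mcF^S}$. Lemma \ref{index} then yields
\begin{equation}\label{step1}
[\U_+^S:\U_+]\cdot L_p(\Phi,\xi)=\frac{\Per(\Phi,m_{H'})}{\vol(H')}=\frac{\Per(\Phi,m_H)}{\vol(H)}.
\end{equation}
The last equality follows from \eqref{per}, since $\xi$ is trivial on $H$.

The factor of $m_H$ at $\mfp\in S$ is the function
\[
x\longmapsto(\bk_\mfp\chi_\mfp)(\Nm x)^{-1}\equiv1+\ell_\mfp(\Nm x)\pmod{R_2}.
\]
It lies in $M_\mfp$, and its class modulo $Z_\mfp$ is $\kappa_\mfp(\tau_\mfp)$. Hence $m_H$ lies in $M$, and its image in $\bar M$ is $\kappa(\tau_S\otimes v_H)$, where $v_H=\bigotimes_{\mfq\notin S}\delta_\mfq(\indi_{H_\mfq})\in V^S$. By Proposition \ref{key} and \eqref{per},
\begin{equation}\label{step2}
\Per(\Phi,m_H)=\Per(\bar\Phi,\kappa(\tau_S\otimes v_H))=\Per(\Psi,\tau_S\otimes v_H).
\end{equation}

Finally, by \eqref{per} the map $v\mapsto\Per(\Psi,\tau_S\otimes v)$ satisfies the hypothesis of Lemma \ref{local} in each factor. That lemma and Lemma \ref{log} give
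\begin{equation}\label{step3}
\frac{\Per(\Psi,\tau_S\otimes v_H)}{\vol(H)}=e^S(\xi)\cdot\Per(\Psi,\tau_S\otimes v_0)=e^S(\xi)\cdot\ell_S\circ\Tr(P_\xi^S(v_0)).
\end{equation}
The right-hand side belongs to $R_r\otimes\Qb=I^r/I^{r+1}\otimes\Qb$. So \eqref{step1}, \eqref{step2} and \eqref{step3} prove both assertions.
\end{proof}

\end{document}
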